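\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\cA}{{\cal A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fr}[1]{_{\langle #1\rangle}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A satellite formula for the 2-loop polynomial of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the 2-loop polynomial of an arbitrary satellite knot through
the 2-loop polynomials of its pattern and companion and through Alexander
polynomials. The formula is the first case of a result valid in every loop
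degree. As an application, we prove that the Alexander and 2-loop
polynomials classify iterated torus knots.
\end{abstract}

The logarithm of the Kontsevich invariant of a knot can be sorted by the
number of loops of its diagrams. The 1-loop part is equivalent to the
Alexander polynomial \cite{BG,Kr}, and the 2-loop part is encoded by a
Laurent polynomial in two variables, the 2-loop polynomial
\cite{Ro,Kr,GK}.\footnote{Bar-Natan and van der Veen \cite{BV} have
constructed a rapidly computable invariant which is expected to agree with
it. We do not use this.}
The Alexander polynomial of a satellite knot is given by Seifert's formula
$\Delta_{P(K)}(t)=\Delta_P(t)\Delta_K(t^w)$, where $w$ is the winding number
of the pattern $P$. For the 2-loop polynomial, closed formulas are known for
special patterns. Cables were treated by Ohtsuki \cite{Oh1} and,
independently, by March\'e \cite{Ma1}. Untwisted Whitehead doubles were
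treated by Garoufalidis \cite{Ga}, and knots of genus 1 by Ohtsuki
\cite{Oh2}.\footnote{In higher loop degree, see March\'e \cite{Ma2} for
torus knots, and Yamaguchi \cite{Ya} for the 3-loop part of plumbings of two
doubles.}
For a general pattern, Suetsugu \cite{Su} and Massuyeau and Moussard
\cite{MM} describe the whole Kontsevich invariant of $P(K)$, but their
formulas require the whole Kontsevich invariant of the pattern in the solid
torus.

In this paper we give a closed formula for the 2-loop polynomial of $P(K)$,
for every pattern and every winding number (Theorem \ref{thm.sat}).
Apart from $w$, the only information it needs about the position of $P$ in
the solid torus is one classical polynomial $\xi_P(t)$. For $w\ne0$ this is a
first derivative of the two-variable Alexander polynomial of the link formed
by $P$ and its axis. The same data determine, for every $n$, how the $n$-loop
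and $(n+1)$-loop parts of $K$ enter the $(n+1)$-loop part of $P(K)$
(Theorem \ref{thm.loop}). We count loops in glued diagrams as in
\cite{Oh1,Ma2}. The new step is to collect the unknown contributions of the
pattern into a single power series, and to identify this series by twisting
the solid torus.

Section 1 fixes the notation and recalls how framings and satellites act on
the Kontsevich invariant. Section 2 proves the result in general loop degree,
and Section 3 derives the satellite formula from it. Section 4 contains two
applications: the classification of iterated torus knots, and a reduction of
Rozansky's integrality conjecture to hyperbolic knots.

\section{Jacobi diagrams and the loop expansion}

This section collects known material; a general reference is \cite{Oh3}.

Let $\cA(\ast)$ be the degree completion of the $\Q$-vector space of open
Jacobi diagrams modulo the AS and IHX relations, with the disjoint-union
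product. Univalent vertices are called {\it legs}. A connected diagram is
{\it $j$-loop} if its first Betti number is $j$. The map $\Psi^{(m)}$
multiplies a diagram with $k$ legs by $m^k$; throughout, $0^0=1$.

A label $x^k$ on an oriented edge stands for $k$ legs attached on its left,
and labels are extended linearly to power series. Reversing the edge changes
$f(x)$ to $f(-x)$. We write $I$ for the strut (a single edge), and $\wh(f)$
for a circle labeled by an even series $f$ with $f(0)=0$. The wheels
$\wh(x^{2k})$, $k\ge1$, are linearly independent. We write $\theta(F)$ for
the planar theta graph whose three edges run from left to right and are
labeled by $F(x_1,x_2,x_3)$.

The AS and IHX relations imply the {\it sliding relation}: if a part of a
diagram is bounded by edges $b_1,\dots,b_k$, oriented outward, then the $k$
diagrams obtained by attaching the end of a further edge to one of the $b_i$
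from the left have sum zero. For example, $x_1+x_2+x_3=0$ in $\theta(F)$.
We shall also use diagrams with colored legs, and the following two rules.
\begin{itemize}
\item[(V1)] A diagram vanishes if two legs of the same color meet at a
trivalent vertex.
\item[(V2)] A diagram vanishes if a leg is attached to a separating edge, and
all the legs on one side of this edge have the same color as that leg.
\end{itemize}
The first is the AS relation. For the second, slide the leg across that side
and apply (V1).

Let $Z(K)\in\cA(S^1)\cong\cA(\uparrow)$ be the Kontsevich invariant of a
framed knot, and put $Z^\sigma(K)=\chi^{-1}Z(K)\in\cA(\ast)$, where $\chi$ is
the Poincar\'e--Birkhoff--Witt map. It is group-like. Knots are oriented, and
have framing $0$ unless we say otherwise; $U$ is the trivial knot. We write
$$
\log Z^\sigma(K)=z_1(K)+z_2(K)+\cdots,
$$
where $z_j(K)$ is the $j$-loop part. Put
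$$
S(x)=\frac{\sinh(x/2)}{x/2},\qquad \omega=\tfrac12\wh(\log S),\qquad
\Omega=\exp\omega .
$$
Then $Z^\sigma(U)=\Omega$ by \cite{BLT}, and by \cite{BG,Kr}
\begin{equation}\label{eq.z1}
z_1(K)=\omega-\tfrac12\wh\big(\log\Delta_K(e^x)\big),
\end{equation}
where $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$.

The 2-loop part has the form $z_2(K)=\theta(F)$, and $\theta(F)$ determines
the series
$$
\Sym F=\sum_{\varepsilon=\pm1}\ \sum_{\{i,j,k\}=\{1,2,3\}}
F(\varepsilon x_i,\varepsilon x_j,\varepsilon x_k)
\ \in\ \Q[[x_1,x_2,x_3]]/(x_1+x_2+x_3).
$$
We denote this series by $\vartheta_K$, and put $t_i=e^{x_i}$, so that
$t_1t_2t_3=1$. By \cite{Kr,GK},
$$
\Theta_K(t_1,t_2,t_3)=\Delta_K(t_1)\Delta_K(t_2)\Delta_K(t_3)\,\vartheta_K
$$
is a Laurent polynomial over $\Q$. It is the {\it 2-loop polynomial}, in the
normalization of \cite{Oh1}. It vanishes at $(1,1,1)$, and it changes sign
under taking the mirror image.

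We often glue legs of diagrams in one exponential to legs of diagrams in
another. The logarithm of the sum of all such gluings is the sum of the
connected ones. A connected gluing defines a graph $\Gamma$, with a vertex
for each connected piece and an edge for each glued pair of legs, and
\begin{equation}\label{eq.count}
\mbox{(loops of the result)}=b_1(\Gamma)+\sum_{\rm pieces}\mbox{(loops of the piece)}.
\end{equation}

\begin{lem}\label{lem.fr}
Let $K\fr{m}$ denote the knot $K$ with framing $m$. Then
$$
\log Z^\sigma(K\fr m)=\frac m2 I+z_1(K)+\Psi^{(m)}\omega
+(\mbox{terms with $\ge2$ loops}).
$$
\end{lem}

\begin{proof}
Let $\partial_C$ be the operator that glues all legs of $C$ to some legs of a
diagram. The wheeling theorem \cite{BLT} says that
$\chi\circ\partial_\Omega$ is an algebra isomorphism. It sends
$I-\frac1{24}\theta(1)$ to the isolated chord. Hence
$$
Z^\sigma(K\fr m)=\partial_\Omega\Big(\partial_{\Omega^{-1}}Z^\sigma(K)\sqcup
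\exp\big(\tfrac m2I-\tfrac m{48}\theta(1)\big)\Big).
$$
By \eqref{eq.count}, a connected gluing that uses a wheel of the operator
$\partial_{\Omega^{\pm1}}$ has at least two loops, unless it consists of one
wheel with its legs glued to distinct struts. These exceptions add up to
$\Psi^{(m)}\omega$.
\end{proof}

Let $A\subset S^3$ be a trivial knot, and let $V$ be its exterior, a solid
torus. We orient the longitude of $V$ to have linking number $1$ with $A$.
A {\it pattern} is a knot $P\subset V$, with framing $0$ in $S^3$. Its
{\it winding number} is $w=\mathrm{lk}(P,A)$. For a framed knot $K$, the
{\it satellite} $P(K)$ is the image of $P$ under the identification of $V$
with a tubular neighborhood of $K$ given by the framing. We abbreviate
$\Delta_{P(U)}$ and $\Theta_{P(U)}$ to $\Delta_P$ and $\Theta_P$.

The next proposition is a form of the satellite formulas of \cite{Su,MM}. We
include a proof to have the exact statement that we need. Here
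$\langle G,b\rangle$ is the sum of all ways of gluing all $y$-colored legs of
$G$ to all legs of $b$.

\begin{prop}\label{prop.glue}
For each pattern $P$ there is a series $g$ of connected open Jacobi diagrams,
with legs colored by $x$ and $y$, such that
$$
Z^\sigma\big(P(K)\big)=\big\langle\exp g,\ Z^\sigma(K)\big\rangle
$$
for every framed knot $K$. Each diagram in $g$ has an $x$-leg, and the strut
joining $x$ to $y$ has coefficient $w$.
\end{prop}

\begin{proof}
Let a meridian disk of $V$ meet $P$ in $k$ points, with signs
$\varepsilon_1,\dots,\varepsilon_k$. We obtain $P(K)$ from $P(U)$ by replacing
$k$ short segments through this disk by $k$ parallel copies of the long knot
$K_0$ with closure $K$. By the parallel formula of Le and Murakami (\cite{LM};
see also \cite[Section 3.3]{BLT}), these copies have invariant $C(Z(K_0))$.
Here $C$ sums over all ways of lifting the vertices on the strand to the $k$
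copies, with a factor $\varepsilon_i$ for each vertex lifted to the $i$th copy.
Since $Z(K_0)=Z(U)^{-1}Z(K)$, we obtain $Z(P(K))$ by inserting $C(Z(K))$ into a
group-like element $E$ which does not depend on $K$.

Let $y_i$ be an edge joining the $i$th strand to a $y$-leg, and put
$H=\prod_i\exp(\varepsilon_iy_i)$. Then $C(\chi b)=\langle H,b\rangle$ for
$b\in\cA(\ast)$: both sides distribute the legs of $b$ among the strands, with
the same signs, and average over their orders on each strand. Insert $H$ into
$E$, cut the circle at a point, and apply $\chi^{-1}$ to the resulting
interval, coloring the new legs by $x$. The result $G$ satisfies
$Z^\sigma(P(K))=\langle G,Z^\sigma(K)\rangle$. These operations preserve
group-like elements, so $G=\exp g$ with $g$ a series of connected diagrams.
All components of diagrams in $E$ and $H$ meet the skeleton, so each diagram in
$g$ has an $x$-leg. The strut joining $x$ to $y$ has coefficient
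$\sum\varepsilon_i=w$.
\end{proof}

A diagram of $g$ with $r$ legs of color $y$ has degree at least $r$. So only
finitely many gluings contribute to each degree of the pairing.

\section{The loop expansion of a satellite knot}

In this section we determine the two leading terms of the change in
$\log Z^\sigma(P(K))$ caused by a change of the companion $K$.

We first define the polynomial $\xi_P$. Let $P_m$ be the image of $P$ under
$m$ right-handed full twists of $V$. If $w\ne0$, let $\Delta_L(t,s)$ be the
Alexander polynomial of the link $L=P\cup A$, where $t$ corresponds to $P$ and
$s$ to $A$. We normalize it by $\Delta_L(t^{-1},s^{-1})=\Delta_L(t,s)$ and
$\Delta_L(1,1)=w$. By Torres \cite{To}, this is possible with integer
coefficients and exponents in $\frac{w-1}2+\Z$, and
\begin{equation}\label{eq.torres}
\Delta_L(t,1)=\frac{t^{w/2}-t^{-w/2}}{t^{1/2}-t^{-1/2}}\,\Delta_P(t).
\end{equation}
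We put
$$
\xi_P(t)=
\begin{cases}
(t^{1/2}-t^{-1/2})\,\dfrac{\partial\Delta_L}{\partial s}(t,1)&\mbox{if }w\ne0,\\[8pt]
\Delta_{P_1}(t)-\Delta_P(t)&\mbox{if }w=0,
\end{cases}
\qquad
\lambda_P(x)=\frac{\xi_P(e^x)}{\Delta_P(e^x)\,S(wx)} .
$$
The series $\lambda_P$ is even and vanishes at $0$.

Let $D$ be a connected diagram with $k$ legs, and let $\mu(x)$ be a power
series. For distinct legs $a,b$ of $D$, let $D_{ab}(\mu)$ be obtained by
joining $a$ to $b$ by an edge labeled $\mu$. We define a linear map by
$$
\Lambda_\mu D=\frac12\,w^{k-2}\sum_{a\ne b}D_{ab}(\mu),
$$
where the sum is over ordered pairs, and $\Lambda_\mu D=0$ if $k<2$. This map
raises the loop number by one, and depends only on the even part of $\mu$.

\begin{thm}\label{thm.loop}
Let $P$ be a pattern with winding number $w$, and let $n\ge1$. Let $K$ and $K'$
be knots, put $\delta_j=z_j(K)-z_j(K')$, and suppose that $\delta_j=0$ for
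$j<n$. Then
$$
z_j\big(P(K)\big)-z_j\big(P(K')\big)=
\begin{cases}
0&\mbox{if }j<n,\\
\Psi^{(w)}\delta_n&\mbox{if }j=n,\\
\Psi^{(w)}\delta_{n+1}-\Lambda_{\lambda_P}\delta_n&\mbox{if }j=n+1.
\end{cases}
$$
\end{thm}

\begin{rem}
For $n=1$ the hypothesis is empty, and we obtain a complete formula for
$z_2(P(K))$. For $n\ge2$ the theorem does not describe how
$z_1(K),\dots,z_{n-1}(K)$ contribute to $z_{n+1}(P(K))$.
\end{rem}

In a gluing which occurs in Proposition \ref{prop.glue}, we call the pieces
coming from $g$ {\it black}, and those coming from $\log Z^\sigma(K)$
{\it white}.

\begin{proof}[Proof of Theorem \ref{thm.loop}]
Consider the connected gluings with at most $n+1$ loops. Those whose white
pieces all have fewer than $n$ loops contribute equally for $K$ and $K'$. By
Lemma \ref{lem.local} below, each other non-zero gluing has exactly one white
piece, and for $K$ these gluings add up to
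$$
\Psi^{(w)}z_n(K)+\Psi^{(w)}z_{n+1}(K)+\Lambda_\mu z_n(K).
$$
Here $\mu$ is an even series, independent of $K$ and $n$. It remains to show
that $\mu=-\lambda_P$.

We apply Proposition \ref{prop.glue} to the companion $U\fr m$. The satellite
is $P_m$ with framing $mw^2$. By Lemma \ref{lem.fr} and \eqref{eq.z1}, the
1-loop part of the logarithm of its invariant is
\begin{equation}\label{eq.tw}
\omega+\Psi^{(mw^2)}\omega-\tfrac12\wh\big(\log\Delta_{P_m}(e^x)\big).
\end{equation}
It is also the sum of the connected 1-loop gluings whose white pieces come from
$$
\frac m2I+\omega+\Psi^{(m)}\omega ,
$$
again by Lemma \ref{lem.fr}. In each degree this sum is a polynomial in $m$,
and so is \eqref{eq.tw}, by Lemma \ref{lem.twist} below. The two agree for all
integers $m$, so we may compare their coefficients of $m$.

Each wheel of $\omega$ has at least two legs, so $\Psi^{(m)}\omega$ and
$\Psi^{(mw^2)}\omega$ are divisible by $m^2$. By Lemma \ref{lem.twist}, the
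coefficient of $m$ in \eqref{eq.tw} is therefore $-\frac12\wh(\lambda_P)$.
A gluing contributes to the coefficient of $m$ only if exactly one white piece
is a strut and the others come from $\omega$. By Lemma \ref{lem.local} with
$D=I$, the 1-loop gluings of this kind contribute
$\frac12\Lambda_\mu I=\frac12\wh(\mu)$. Since the even wheels are linearly
independent, $\mu=-\lambda_P$.
\end{proof}

\begin{cor}
If $\Delta_K=1$, then for every pattern $P$ the 3-loop part of $P(K)$ is
$$
z_3\big(P(K)\big)=z_3\big(P(U)\big)+\Psi^{(w)}z_3(K)-\Lambda_{\lambda_P}z_2(K).
$$
\end{cor}

\begin{proof}
Take $n=2$ and $K'=U$ in Theorem \ref{thm.loop}.
\end{proof}

\begin{lem}\label{lem.local}
There is an even power series $\mu$ with $\mu(0)=0$, depending only on $g$,
such that the following hold for every $j$-loop diagram $D$, $j\ge0$.
\begin{itemize}
\item[\rm(1)] Suppose that a connected gluing has $D$ and at least one other
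white piece, and that each white piece other than $D$ has a loop. Then it
vanishes or has at least $j+2$ loops.
\item[\rm(2)] The connected gluings whose only white piece is $D$ add up to
$$
\Psi^{(w)}D+\Lambda_\mu D+(\mbox{terms with $\ge j+2$ loops}).
$$
\end{itemize}
\end{lem}

\begin{proof}
We first list the simplest black pieces, recalling that each has an $x$-leg.
By (V1), a non-zero tree with one $y$-leg is the strut joining $x$ to $y$.
Also by (V1), the trees with two $y$-legs in $g$ add up to an edge between the
two $y$-legs labeled by a series $\frac12\eta(x)$, where $\eta(0)=0$. By (V1)
and (V2), the 1-loop diagrams with one $y$-leg in $g$ add up to a circle
labeled by a series $\gamma(x)$ and joined to the $y$-leg by an unlabeled edge.
We denote this last sum by $O(\gamma)$.

(1) Suppose that the gluing has at most $j+1$ loops. By \eqref{eq.count}, there
are exactly two white pieces, all black pieces are trees, and $\Gamma$ is a
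tree. The two white pieces are then joined by a black tree with two $y$-legs.
Its $x$-legs are attached to a separating edge of the result, and all legs of
the result have color $x$. So the result vanishes by (V2).

(2) Let $D$ have $k$ legs. A black piece with $\beta$ loops and $r$ legs of
color $y$ adds $\beta+r-1$ to the loop number. Hence in a $j$-loop gluing all
black pieces are struts, and these gluings give $w^kD=\Psi^{(w)}D$. In a
$(j+1)$-loop gluing exactly one black piece is not a strut, and it has
$(\beta,r)=(0,2)$ or $(1,1)$. The first case gives $\Lambda_\eta D$. The second
gives $w^{k-1}\sum_aD_a$, where $D_a$ is $D$ with $O(\gamma)$ glued to the leg
$a$.

Fix $a$, prolong this leg by an edge labeled $\gamma(x)$, and apply the sliding
relation to the free end of this edge and the $k$ edges bounding $D$. If the
end is attached at $a$ itself, the edge closes up to a circle and we obtain
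$D_a$. If it is attached at $b\ne a$, the former leg $b$ becomes one more leg on
the new edge, and we obtain $D_{ab}(x\gamma)$. Thus
$$
D_a=\pm\sum_{b\ne a}D_{ab}(x\gamma),
$$
where the sign depends only on the convention for drawing $O(\gamma)$, and not
on $D$ or $a$. The second case therefore gives $\Lambda_{\pm2wx\gamma}D$. We
take $\mu$ to be the even part of $\eta\pm2wx\gamma$.
\end{proof}

\begin{lem}\label{lem.twist}
Each coefficient of the series $\log\Delta_{P_m}(e^x)$ is a polynomial in $m$,
and
$$
\frac{d}{dm}\log\Delta_{P_m}(e^x)\Big|_{m=0}=\lambda_P(x).
$$
\end{lem}

\begin{proof}
Suppose that $w\ne0$. Twisting is a homeomorphism from the exterior of
$P\cup A$ to that of $P_m\cup A$. It fixes the meridian $t$ of the pattern. To
the longitude $s$ of $V$ it adds $m$ meridians of $V$, each of which has class
$t^w$. Hence $\Delta_{P_m\cup A}(t,s)=\Delta_L(t,st^{mw})$ up to a unit, and the
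unit is $1$ because both sides are normalized. By \eqref{eq.torres},
$$
\Delta_{P_m}(t)=\frac{t^{1/2}-t^{-1/2}}{t^{w/2}-t^{-w/2}}\,\Delta_L(t,t^{mw}).
$$
For $t=e^x$, the coefficients of this series are polynomials in $m$. Its
derivative at $m=0$ is $wx\,\xi_P(e^x)/(e^{wx/2}-e^{-wx/2})=\xi_P(e^x)/S(wx)$.

Suppose that $w=0$. Then $P$ bounds a Seifert surface in $V$. Twisting changes
its Seifert matrix $M$ to $M+m\,vv^T$, where the vector $v$ lists the winding
numbers of the basis curves. So the matrix $t^{1/2}M-t^{-1/2}M^T$ changes by
$m$ times a matrix of rank at most one, and its determinant is an affine
function of $m$. Thus $\Delta_{P_m}=\Delta_P+m\,\xi_P$.

In both cases the constant term of $\Delta_{P_m}(e^x)$ is $1$, and the lemma
follows by taking logarithms.
\end{proof}

\section{A satellite formula for the 2-loop polynomial}

We now rewrite the case $n=1$ of Theorem \ref{thm.loop} as an identity of
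polynomials.

Put $\dot\Delta_K(t)=t\Delta_K'(t)$ and $\ell_K=\dot\Delta_K/\Delta_K$, and
define
$$
W_K(u,v)=\frac{\dot\Delta_K(u)\Delta_K(v)+\Delta_K(u)\dot\Delta_K(v)}
{(uv)^{1/2}-(uv)^{-1/2}} .
$$
The numerator vanishes when $uv=1$, so
$W_K\in(uv)^{1/2}\,\Z[u^{\pm1},v^{\pm1}]$. We have $W_K(1,1)=\Delta_K''(1)$.
Below, $\sum_{\rm cyc}$ is the sum over $(i,j,k)=(1,2,3),(2,3,1),(3,1,2)$, and
$t_i^{1/2}=e^{x_i/2}$.

\begin{thm}\label{thm.sat}
For every pattern $P$, of winding number $w$, and every knot $K$,
\begin{align*}
\Theta_{P(K)}(t_1,t_2,t_3)
&=\Theta_P(t_1,t_2,t_3)\,\Delta_K(t_1^w)\Delta_K(t_2^w)\Delta_K(t_3^w)\\*
&\quad+\Theta_K(t_1^w,t_2^w,t_3^w)\,\Delta_P(t_1)\Delta_P(t_2)\Delta_P(t_3)\\*
&\quad+\sum_{\rm cyc}\xi_P(t_i)\,\Delta_P(t_j)\Delta_P(t_k)\,
\Delta_K(t_i^w)\,W_K(t_j^w,t_k^w).
\end{align*}
\end{thm}

\begin{proof}
Take $n=1$ and $K'=U$ in Theorem \ref{thm.loop}. With
$f(x)=-\frac12\log\Delta_K(e^x)$, we obtain
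\begin{equation}\label{eq.z2}
z_2\big(P(K)\big)=z_2\big(P(U)\big)+\Psi^{(w)}z_2(K)-\Lambda_{\lambda_P}\wh(f).
\end{equation}
To compute the last term, draw the wheel $\wh(x^r)$, $r$ even, with its legs
pointing inward, and draw the new edge as a horizontal diameter. There are $r$
choices for its initial point. Its end point then leaves $a$ legs on the upper
arc and $b$ legs on the lower arc, where $a+b=r-2$. The former lie on the right
of their edge and the latter on the left. Hence
$$
\Lambda_{\lambda_P}\wh(x^r)
=\frac r2\,\theta\Big(\lambda_P(x_2)\sum_{a+b=r-2}(-wx_1)^a(wx_3)^b\Big).
$$
Since $r$ is even, $\sum_{a+b=r-2}(-X)^aY^b=(X^{r-1}+Y^{r-1})/(X+Y)$. Moreover
$f'(x)=-\frac12\ell_K(e^x)$. Therefore
$$
-\Lambda_{\lambda_P}\wh(f)=\tfrac14\,\theta\big(\lambda_P(x_2)R(wx_1,wx_3)\big),
$$
where $R$ is the power series
$$
R(X,Y)=\frac{\ell_K(e^X)+\ell_K(e^Y)}{X+Y}
=S(X+Y)\,\frac{W_K(e^X,e^Y)}{\Delta_K(e^X)\Delta_K(e^Y)} .
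$$
The series $\lambda_P$ is even, and $R$ is even and symmetric. So $\Sym$ takes
$\frac14\lambda_P(x_2)R(wx_1,wx_3)$ to
$\sum_{\rm cyc}\lambda_P(x_i)R(wx_j,wx_k)$. The factor
$S(wx_j+wx_k)=S(wx_i)$ cancels the one in the denominator of $\lambda_P(x_i)$,
and \eqref{eq.z2} becomes
\begin{equation}\label{eq.norm}
\vartheta_{P(K)}=\vartheta_{P(U)}+\vartheta_K(t_1^w,t_2^w,t_3^w)
+\sum_{\rm cyc}\frac{\xi_P(t_i)}{\Delta_P(t_i)}\cdot
\frac{W_K(t_j^w,t_k^w)}{\Delta_K(t_j^w)\Delta_K(t_k^w)} .
\end{equation}
Multiplying by $\prod_i\Delta_{P(K)}(t_i)=\prod_i\Delta_P(t_i)\Delta_K(t_i^w)$
gives the theorem.
\end{proof}

\begin{cor}
If $P$ has winding number $0$, then
$$
\Theta_{P(K)}=\Theta_P+\Delta_K''(1)\sum_{\rm cyc}
\big(\Delta_{P_1}(t_i)-\Delta_P(t_i)\big)\Delta_P(t_j)\Delta_P(t_k).
$$
In particular, $\Theta_{P(K)}$ depends on $K$ only through the number
$\Delta_K''(1)$.
\end{cor}

\begin{ex}
For the untwisted Whitehead pattern with positive clasp, $P(U)$ is trivial and
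$\Delta_{P_m}=1-m(t-2+t^{-1})$. Hence
$\Theta_{P(K)}=-\Delta_K''(1)\sum_i(t_i-2+t_i^{-1})$; compare \cite{Ga}.
\end{ex}

\begin{ex}
Let $P$ be the closure of the 3-braid $\sigma_1\sigma_2^{-1}$. Then $P(U)$ is
trivial, and the Burau representation gives
$\Delta_L=s+s^{-1}+t+t^{-1}-1$. Hence $\xi_P=0$, and
$\Theta_{P(K)}=\Theta_K(t_1^3,t_2^3,t_3^3)$ for every $K$.
\end{ex}

\begin{ex}\label{ex.cable}
Let $P$ be the $(p,q)$ cable pattern, so that $w=p$ and $P(K)=K^{(p,q)}$. Then
$P_m$ is the torus knot $T(p,q+mp)$, and
$$
\Delta_{T(p,q)}(e^x)=\frac{S(pqx)S(x)}{S(px)S(qx)} .
$$
Lemma \ref{lem.twist} gives $\lambda_P(x)=-\frac{px}2\phi_{q,p}(e^x)$, where
$$
\phi_{q,p}(t)=\frac{t^q+1}{t^q-1}-p\,\frac{t^{pq}+1}{t^{pq}-1}.
$$
So \eqref{eq.norm} reads
\begin{equation}\label{eq.cable}
\vartheta_{K^{(p,q)}}=\vartheta_{T(p,q)}+\vartheta_K(t_1^p,t_2^p,t_3^p)
+\frac12\sum_{\{i,j,k\}=\{1,2,3\}}\phi_{q,p}(t_i)\,\ell_K(t_j^p).
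\end{equation}
This is the cabling formula of Ohtsuki and March\'e.\footnote{In the arXiv
version of \cite[Theorem 3.1]{Oh1}, the first two terms are printed without the
products of Alexander polynomials that appear in Theorem \ref{thm.sat}. These
products arise when the denominators of \eqref{eq.cable} are cleared. The third
term agrees with ours.}
\end{ex}

\section{Applications to iterated torus knots and to integrality}

In this section we draw two consequences of the satellite formula.

An {\it iterated torus knot} is obtained from $U$ by finitely many cablings
$J\mapsto J^{(p,q)}$, where $p\ge2$ and $q$ is an integer of either sign
coprime to $p$. The Alexander polynomial does not classify these knots, since
it does not depend on the signs of the $q$'s.

\begin{thm}\label{thm.iter}
Two iterated torus knots with the same Alexander polynomial and the same 2-loop
polynomial are isotopic. In particular, Vassiliev invariants distinguish any
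two different iterated torus knots.
\end{thm}

For a non-zero integer $m$, and for functions $f$ and $f'$ of one variable, put
$$
h_m(t)=m\,\frac{t^m+1}{t^m-1},\qquad
f*f'=\sum_{\{i,j,k\}=\{1,2,3\}}f(t_i)f'(t_j).
$$
Then $h_{-m}=h_m$ and $p\,h_m(t^p)=h_{pm}(t)$. The addition formula for $\coth$
shows that $h_m*h_m=-2m^2$ is constant. The $h_m$ with $m\ge1$ are linearly
independent, because $h_m=-m-2m(t^m+t^{2m}+\cdots)$ near $t=0$.

\begin{proof}[Proof of Theorem \ref{thm.iter}]
Put $E_K=2\ell_K-h_1$, so that $E_U=-h_1$. Let $K=J^{(p,q)}$. The logarithmic
derivative of $\Delta_K(t)=\Delta_{T(p,q)}(t)\Delta_J(t^p)$ gives
\begin{equation}\label{eq.E}
E_K(t)=h_{pq}(t)-h_q(t)+p\,E_J(t^p).
\end{equation}
By \cite[Theorem 2.1]{Oh1}, $\vartheta_{T(p,q)}=-\frac14\phi_{p,q}*\phi_{q,p}$.
This holds for either sign of $q$, since both sides change sign with $q$. We
have $\phi_{q,p}=(h_q-h_{pq})/q$ and $\phi_{p,q}=(h_p-h_{pq})/p$, and
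\eqref{eq.E} gives $2p\,\ell_J(t^p)=E_K+h_q+h_p-h_{pq}$. Substituting into
\eqref{eq.cable}, we obtain
\begin{equation}\label{eq.rec}
4\vartheta_K=4\vartheta_J(t_1^p,t_2^p,t_3^p)+\frac1{pq}\,(h_q-h_{pq})*(E_K+h_q).
\end{equation}
By induction, every iterated torus knot has finite expansions
$$
E_K=\sum_{m\ge1}d_K(m)\,h_m,\qquad
4\vartheta_K=\mbox{constant}+\sum_{1\le a<b}c_K(a,b)\,h_a*h_b .
$$
We put $c_K(b,a)=c_K(a,b)$. By Lemma \ref{lem.indep} below, the coefficients
$d_K$ and $c_K$ are determined by $\Delta_K$ and $\Theta_K$.

In \eqref{eq.E} and \eqref{eq.rec}, every index other than $|q|$ is a multiple
of $p$. Reading off coefficients gives the following for $K=J^{(p,q)}$, where
$\delta_{a,b}$ is the Kronecker symbol.
\begin{itemize}
\item[(a)] $d_K(|q|)=-1$, and $d_K(m)=0$ for all other $m$ not divisible by
$p$. Also $d_K(pm)=d_J(m)+\delta_{m,|q|}$.
\item[(b)] $c_K(|q|,m)=d_K(m)/(pq)$ for $m\ne|q|$.
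\item[(c)] $c_K(pa,pm)=p^{-2}c_J(a,m)-\delta_{m,|q|}\,d_K(pa)/(pq)$ for
$a\ne m$ and $a\ne|q|$.
\end{itemize}
We discard initial cablings that turn $U$ into $U$. If some cabling remains,
the first one produces a non-trivial torus knot, and so $\Delta_K\ne1$. In that
case we also have
\begin{itemize}
\item[(d)] $d_K(m)\ne0$ for some $m\ne|q|$.
\end{itemize}
Indeed, otherwise $E_K=-h_q$, and $\Delta_K$ would be a constant multiple of
$(t^{1/2}-t^{-1/2})/(t^{q/2}-t^{-q/2})$. This is a Laurent polynomial only if it
is constant.

Now let $K$ and $K'$ have the same $\Delta$ and $\Theta$, hence the same
coefficients $d$ and $c$. We use induction on the total number of cablings. If
one knot is trivial, then $\Delta=1$ and so is the other. So let $K=J^{(p,q)}$
and $K'=J'^{(p',q')}$ be non-trivial.

Suppose that $|q|=|q'|$. By (b) and (d), $pq=p'q'$, and so $(p,q)=(p',q')$. Then
$\Delta_J=\Delta_{J'}$, and $\vartheta_J=\vartheta_{J'}$ by \eqref{eq.rec}. By
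induction $J=J'$, and hence $K=K'$.

Suppose that $|q|\ne|q'|$. By (a), $d(|q|)=d(|q'|)=-1$, and $p$ divides $q'$.
Computing $c(|q|,|q'|)$ from (b) for each of the two knots gives $pq=p'q'$.
Write $|q'|=pa$. Then $a\ne|q|$, because $|q'|<|p'q'|=|pq|$. So (a) gives
$d_J(a)=-1$. For $m\ne a$, we compute $c(pa,pm)$ from (c) for $K$, and from (b)
for $K'$:
$$
\frac{c_J(a,m)}{p^2}+\frac{\delta_{m,|q|}}{pq}
=\frac{d(pm)}{p'q'}=\frac{d_J(m)+\delta_{m,|q|}}{pq}.
$$
Therefore
\begin{equation}\label{eq.row}
c_J(a,m)=\frac pq\,d_J(m)\qquad\mbox{for all }m\ne a.
\end{equation}

We claim that $J$ is trivial. Otherwise let $(p'',q'')$ be its last cabling. If
$|q''|=a$, then \eqref{eq.row}, together with (b) and (d) for $J$, gives
$p/q=1/(p''q'')$. If $|q''|\ne a$, then \eqref{eq.row} gives
$c_J(a,|q''|)=-p/q$, while (b) gives
$c_J(|q''|,a)=d_J(a)/(p''q'')=-1/(p''q'')$. In both cases $q=pp''q''$, which is
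impossible since $p\ge2$ is coprime to $q$.

So $J=U$, and $d_J(a)=-1$ forces $a=1$, that is, $|q'|=p$. By symmetry $J'=U$
and $|q|=p'$. Since $pq=p'q'$, the integers $q$ and $q'$ have the same sign.
Hence $K=T(p,\pm p')=T(p',\pm p)=K'$.

The last assertion of the theorem follows because $\Delta$ and $\Theta$ are
determined by the Kontsevich invariant.
\end{proof}

\begin{lem}\label{lem.indep}
The constant function $1$ and the functions $h_a*h_b$, $1\le a<b$, are linearly
independent as rational functions on $t_1t_2t_3=1$.
\end{lem}

\begin{proof}
Suppose that a finite sum $\sum_{a<b}c(a,b)\,h_a*h_b$ is constant, and that some
coefficient is non-zero. Let $b$ be the largest index that occurs, and let
$\zeta$ be a primitive $b$th root of unity. Fix a generic value $t_2=t$. The only
factor with a pole at $t_1=\zeta$ is $h_b(t_1)$. Since $h_a(t^{-1})=-h_a(t)$,
the vanishing of the residue there means that
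$$
\sum_{a<b}c(a,b)\big(h_a(t)-h_a(\zeta t)\big)=0 .
$$
Let $a$ be the least index with $c(a,b)\ne0$. In the expansion of the left side
at $t=0$, the coefficient of $t^a$ is $-2a\,c(a,b)(1-\zeta^a)$. This is not
zero, a contradiction.
\end{proof}

Rozansky \cite{Ro} suggested that $\Theta_K$ always has integer coefficients.
This holds for torus knots by \cite[Theorem 2.1]{Oh1}.

\begin{prop}
If $\Theta_P$ and $\Theta_K$ have integer coefficients, then so does
$\Theta_{P(K)}$. If the 2-loop polynomial has integer coefficients for all
hyperbolic knots, then it has integer coefficients for all knots.
\end{prop}

\begin{proof}
We show that the third term of Theorem \ref{thm.sat} is always integral. If $w$
is odd or zero, then $\xi_P\in t^{w/2}\Z[t^{\pm1}]$, and the claim is clear. If
$w$ is even and non-zero, the exponents of $\Delta_L$ lie in $\frac12+\Z$. By
\eqref{eq.torres},
$$
\xi_P(t)-\tfrac12(t^{w/2}-t^{-w/2})\Delta_P(t)\in\Z[t^{\pm1}].
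$$
Replacing $\xi_P$ by $\frac12(t^{w/2}-t^{-w/2})\Delta_P$ in the third term gives
$$
-\Delta_P(t_1)\Delta_P(t_2)\Delta_P(t_3)
\sum_{\rm cyc}\dot\Delta_K(t_i^w)\Delta_K(t_j^w)\Delta_K(t_k^w),
$$
which is integral. This proves the first assertion.

By the torus decomposition and Thurston's hyperbolization theorem, every knot is
trivial, a torus knot, a hyperbolic knot, or a satellite $P(K)$ along an
essential torus with $K$ a torus knot or a hyperbolic knot. In the last case it
suffices to prove integrality for $P(U)$, and we repeat the argument with this
knot. The process terminates for the following reason. Abelianizing the group of
$K$ gives a non-injective epimorphism from the group of $P(K)$ onto that of
$P(U)$. Knot groups are Hopfian, so no group occurs twice in a chain of such
epimorphisms. Finally, by the theorem of Agol and Liu \cite{AL}, a knot group
maps onto only finitely many knot groups.
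\end{proof}

\end{document}
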